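\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\M}{\mathrm M}
\newcommand{\ind}{\mathbf 1}
\newcommand{\bS}{\mathbf S}
\newcommand{\bT}{\mathbf T}
\newcommand{\bA}{\mathbf A}
\newcommand{\bB}{\mathbf B}
\newcommand{\sz}{\mathsf s}

\begin{document}

\title[The critical line by truncation]{A short proof of the weak $L^{2/3}$ bound for modulation invariant bilinear multipliers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Di Plinio recently showed that bilinear multipliers singular along a nondegenerate line map $L^{p_1}(\R)\times L^{p_2}(\R)$ into $L^{2/3,\infty}(\R)$ when $1<p_1,p_2<2$ and $\frac1{p_1}+\frac1{p_2}=\frac32$. We give a short proof of this theorem, and of the mixed estimate behind it, from the classical size estimates of time-frequency analysis. The multi-frequency Calder\'on--Zygmund decomposition is replaced by a truncation of the first input, at a height determined by the total length of the trees being removed.
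\end{abstract}
\maketitle

\section{Introduction}

The bilinear Hilbert transforms
\[
 \mathrm{BHT}_b(f_1,f_2)(x)=\mathrm{p.v.}\int_\R f_1(x-b_1t)f_2(x-b_2t)\,\frac{dt}t,\qquad b_1b_2(b_1-b_2)\neq0,
\]
have symbols which jump across a line. Muscalu, Tao and Thiele \cite{MTT1} placed them in the following class. Fix a line $L\subset\R^2$ through the origin on which none of $\xi_1$, $\xi_2$, $\xi_1+\xi_2$ vanishes identically, and a sufficiently large integer $\mathsf N$. Call a smooth function $m$ on $\R^2\setminus L$ \emph{admissible} if
\[
 |\partial^\beta m(\xi)|\leq\operatorname{dist}(\xi,L)^{-|\beta|},\qquad|\beta|\leq\mathsf N,
\]
and set
\[
 T_m(f_1,f_2)(x)=\int_{\R^2}m(\xi)\widehat{f_1}(\xi_1)\widehat{f_2}(\xi_2)\,e^{2\pi ix(\xi_1+\xi_2)}\,d\xi .
\]
Extending the theorems of Lacey and Thiele \cite{LT97,LT99}, they proved in \cite[Theorem~1.1]{MTT1} that, uniformly over admissible $m$,
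\begin{equation}\label{e:mtt}
 \|T_m(f_1,f_2)\|_p\lesssim\|f_1\|_{p_1}\|f_2\|_{p_2},\qquad 1<p_1,p_2<\infty,\quad\frac1p=\frac1{p_1}+\frac1{p_2}<\frac32 .
\end{equation}
These bounds also define $T_m$ on nonsmooth inputs. The purpose of this note is to give a short proof of the following theorem of Di Plinio \cite{DP}.

\begin{theorem}\label{t:main}
Let $1<p_1,p_2<\infty$ and $\frac1p=\frac1{p_1}+\frac1{p_2}$. The operators $T_m$, with $m$ admissible, are uniformly bounded from $L^{p_1}(\R)\times L^{p_2}(\R)$ to $L^{p,\infty}(\R)$ if and only if $p\geq\frac23$.
\end{theorem}

The substance of the theorem is the case $p=\frac23$. Restricted type estimates for $\mathrm{BHT}_b$ at this exponent were obtained with a logarithmic loss by Bilyk and Grafakos \cite{BG}, and with a doubly logarithmic loss by Di Plinio and Thiele \cite{DPT}. Demeter and Di Plinio \cite{DDP} had proved them without loss in the Walsh model. We know of two earlier proofs of the weak $L^{2/3}$ bound, and both rest on a new estimate for the pairing of an $L^{p_1}$ function with the wave packets of a forest. In \cite{DP}, this estimate comes from a refinement of the multi-frequency Calder\'on--Zygmund decomposition of \cite{NOT}. Hu \cite{Hu}, who treats the bilinear Hilbert transform, derives it from a local supremum estimate for sums of wave packets.

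\subsection*{On the proof}
We need neither device. There are two classical bounds for the size of a function $f$. The size is controlled by the maximal function of $f$, and it is at most $t^{-1/2}\|f\|_2$ once trees of total length $O(t)$ have been removed. Let $1<p<2$ and $\|f\|_p=1$, and cut $f$ at the height $|f|^p=t$.
\begin{enumerate}
\item[(a)] The low part has $L^2$ norm at most $t^{1/p-1/2}$. By the second bound, its size drops to $t^{-1/p'}$ after the removal.
\item[(b)] The high part is pointwise at most $t^{-1/p'}|f|^p$. By the first bound, its size is $O(t^{-1/p'})$ on the tri-tiles not contained in $\{\M(|f|^p)>C\}$, a set which does not depend on $t$.
\end{enumerate}
The exponent $\frac1{p'}$ is exactly what the critical line requires, and what remains is to sum two geometric series. The tri-tiles inside the exceptional set are handled one spatial interval at a time, by the Hausdorff--Young inequality.

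The cut is the one in Marcinkiewicz's interpolation theorem. Interpolation between $L^1$ and $L^2$ bounds for wave packet coefficients also appears in the iterated outer embeddings of \cite{Ur,AU}. The form of the mixed estimate, the exceptional set, and the separate treatment of the tri-tiles inside it follow \cite{DDP,DPT}. The idea of reaching Theorem~\ref{t:main} by interpolating between two points of the critical line is from \cite{DP}. No result of \cite{DP} or \cite{Hu} is used. From time-frequency analysis we take only \eqref{e:mtt} and the three standard facts stated in Section~\ref{s:model}, all of which are also used in \cite{DP}.

\subsection*{Organization}
In Section~\ref{s:interp} we derive Theorem~\ref{t:main} from a mixed estimate, Proposition~\ref{p:main}. Section~\ref{s:model} collects the standard facts. Two lemmas are proved in Section~\ref{s:lemmas} and combined in Section~\ref{s:proof} to give the mixed estimate. We close with some remarks.

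\subsection*{Constants}
Implicit constants depend only on $L$, $\mathsf N$ and the Lebesgue exponents. We write $\M$ for the uncentered Hardy--Littlewood maximal operator, $p'$ for the exponent conjugate to $p$, and $\|u\|_{r,\infty}=\sup_{\lambda>0}\lambda|\{|u|>\lambda\}|^{1/r}$.

\section{The mixed estimate and the proof of Theorem~\ref{t:main}}\label{s:interp}

Let $\Lambda_m(f_1,f_2,f_3)=\int T_m(f_1,f_2)f_3$. A pair $(p_1,p_2)$ is \emph{critical} if $1<p_1,p_2<2$ and $\frac1{p_1}+\frac1{p_2}=\frac32$. For such a pair,
\begin{equation}\label{e:crit}
 \frac1{p_1'}+\frac1{p_2'}+\frac12=1 .
\end{equation}

\begin{proposition}\label{p:main}
Let $(p_1,p_2)$ be critical, let $0\leq h\in L^{p_1}(\R)$, and let $F_2,F_3$ have finite positive measure. There is a set $F_3'\subset F_3$ with $|F_3'|\geq\frac12|F_3|$ such that
\[
 |\Lambda_m(f_1,f_2,f_3)|\lesssim\|h\|_{p_1}|F_2|^{1/p_2}|F_3|^{-1/2}
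\]
for all admissible $m$ and all $|f_1|\leq h$, $|f_2|\leq\ind_{F_2}$, $|f_3|\leq\ind_{F_3'}$.
\end{proposition}

The choices $h=|f_1|$ and $h=\ind_{F_1}$ give the two assertions of \cite[Proposition~2.1]{DP}. We prove Proposition~\ref{p:main} in Section~\ref{s:proof}, and now deduce Theorem~\ref{t:main}. For $p>\frac23$ the theorem follows from \eqref{e:mtt}.

\subsection{The case $p=\frac23$}\label{ss:crit}
Let $|f_k|\leq\ind_{F_k}$ with $|F_k|<\infty$ for $k=1,2$, and put $u=T_m(f_1,f_2)$. By \eqref{e:mtt}, $u\in L^2$, so $F_3=\{|u|>\lambda\}$ has finite measure for each $\lambda>0$. Apply Proposition~\ref{p:main} with $h=\ind_{F_1}$ and $f_3=\ind_{F_3'}\bar u/|u|$. As $\Lambda_m(f_1,f_2,f_3)\geq\frac\lambda2|F_3|$, we obtain
\begin{equation}\label{e:rwt}
 \|T_m(f_1,f_2)\|_{2/3,\infty}\lesssim_\alpha|F_1|^{\alpha}|F_2|^{\frac32-\alpha},\qquad\tfrac12<\alpha<1 .
\end{equation}

We remove the restriction on the inputs by the interpolation argument of Christ \cite{Chr} and Janson \cite{Jan}. Fix a critical pair, and $\eta>0$ with $\frac1{p_1}\pm\eta\in(\frac12,1)$. Let $f_1,f_2$ be simple functions with $\|f_k\|_{p_k}=1$, and define
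\[
 F_{k,n}=\{2^n\leq|f_k|^{p_k}<2^{n+1}\},\qquad a_{k,n}=2^n|F_{k,n}|,\qquad n\in\Z .
\]
Then $\sum_na_{k,n}\leq1$, and $u=T_m(f_1,f_2)$ is the sum of finitely many terms $u_{ij}=T_m(f_1\ind_{F_{1,i}},f_2\ind_{F_{2,j}})$. Use \eqref{e:rwt} with $\alpha=\frac1{p_1}+\epsilon$, where $\epsilon=\eta$ if $i\geq j$ and $\epsilon=-\eta$ otherwise. This gives
\[
 \|u_{ij}\|_{2/3,\infty}\lesssim2^{\epsilon(j-i)}a_{1,i}^{1/p_1+\epsilon}a_{2,j}^{1/p_2-\epsilon}\leq2^{-\eta|i-j|}(a_{1,i}+a_{2,j})^{3/2}.
\]
We add these bounds as in \cite{STW}. Since $\min\{\lambda,|u|\}\leq\sum_{i,j}\min\{\lambda,|u_{ij}|\}$,
\[
 \lambda|\{|u|>\lambda\}|\leq\sum_{i,j}\int_0^\lambda|\{|u_{ij}|>\tau\}|\,d\tau\lesssim\lambda^{1/3}\sum_{i,j}2^{-\frac23\eta|i-j|}(a_{1,i}+a_{2,j})\lesssim\frac{\lambda^{1/3}}\eta .
\]
Thus $\|u\|_{2/3,\infty}\lesssim1$, and the bound extends to $L^{p_1}\times L^{p_2}$ by density. The extension agrees with $T_m$ on Schwartz functions, by \eqref{e:mtt} and simultaneous approximation in $L^{p_k}$ and $L^4$.

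\subsection{The case $p<\frac23$}
We use a version of the example in \cite[\S2.2]{Lac} and \cite{CDO}. Let $v$ span $L$, with $v_1+v_2=1$, so that $|v|>\frac12$. Let $\Phi\geq0$ be a nonzero smooth function supported in $\{|\xi|\leq\frac1{100}\}$, whose derivatives of orders $0,\dots,\mathsf N$ are bounded by $1$. For $N$ a power of $2$, the Rudin--Shapiro signs $\varepsilon_n=\pm1$ \cite{Rud} have the property that $P(x)=\sum_{n=0}^{N-1}\varepsilon_ne^{2\pi inx}$ satisfies $|P|^2\leq2N$. As $\int_0^1|P|^2=N$, we have $|P|^2>N/2$ on a subset of $[0,1]$ of measure at least $\frac13$.

The symbol $m(\xi)=\sum_{n=0}^{N-1}\varepsilon_n\Phi(\xi-nv)$ is admissible, because its summands have disjoint supports within distance $1$ of $L$. Fix a Schwartz function $\psi$ with $\widehat\psi=1$ on $[-|v|,|v|]$, and let $f(x)=N\psi(Nx)$. Then $\widehat f(\xi_1)\widehat f(\xi_2)=1$ on the support of $m$, so
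\[
 T_m(f,f)(x)=P(x)\int\Phi(\xi)\,e^{2\pi ix(\xi_1+\xi_2)}\,d\xi .
\]
For $x\in[0,1]$ the last integral has real part at least $\frac12\int\Phi$. Hence $\|T_m(f,f)\|_{p,\infty}\gtrsim N^{1/2}$, whereas $\|f\|_{p_1}\|f\|_{p_2}\simeq N^{2-1/p}$. Letting $N\to\infty$ shows that a uniform bound forces $p\geq\frac23$. \qed

\section{Model sums and sizes}\label{s:model}

This section contains nothing new. We follow the conventions of \cite[\S\S4--6]{MTT2}, with wave packets normalized in $L^1$ and with the numerical constant in the definition of rank one allowed to depend on $L$. A textbook account is \cite[Chapter~6]{MS}. For an interval $I$ with center $c(I)$, let
\[
 \chi_I(x)=\Big(1+\frac{(x-c(I))^2}{|I|^2}\Big)^{-1}.
\]

\subsection{Tri-tiles and model sums}
Let $\mathcal D$ be the standard dyadic grid. Let each of $\mathcal D_1,\mathcal D_2,\mathcal D_3$ be one of the grids $\{2^n([l,l+1)+(-1)^n\sigma):n,l\in\Z\}$, where $\sigma\in\{0,\frac13,\frac23\}$. A \emph{tri-tile} $s$ consists of an interval $I_s\in\mathcal D$ and three intervals $\omega_{s,k}\in\mathcal D_k$ of length $|I_s|^{-1}$. Write $s<_js'$ if $I_s\subsetneq I_{s'}$ and $3\omega_{s',j}\subset3\omega_{s,j}$. A finite collection $\bS$ of tri-tiles has \emph{rank one}, with a large parameter $R$, if the following hold for $s,s'\in\bS$.
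\begin{enumerate}
\item[(i)] If $|I_s|<|I_{s'}|$, then $100R|I_s|<|I_{s'}|$.
\item[(ii)] If $|I_s|=|I_{s'}|$, then either $\omega_{s,k}=\omega_{s',k}$ for all $k$, or $100R\omega_{s,k}\cap100R\omega_{s',k}=\varnothing$ for all $k$.
\item[(iii)] If $s<_js'$ and $k\neq j$, then $R\omega_{s',k}\subset R\omega_{s,k}$ and $3\omega_{s',k}\cap3\omega_{s,k}=\varnothing$.
\end{enumerate}
Fix a large integer $K$. \emph{Wave packets} for $\bS$ are functions $\varphi_{s,k}$, for $s\in\bS$ and $k=1,2,3$, with
\begin{equation}\label{e:packet}
 \operatorname{supp}\widehat{\varphi_{s,k}}\subset\tfrac9{10}\omega_{s,k},\qquad|\varphi_{s,k}|\leq|I_s|^{-1}\chi_{I_s}^K .
\end{equation}
With $\langle f,g\rangle=\int f\bar g$, the \emph{model sum} of $\bA\subset\bS$ is
\[
 \Lambda_\bA(f_1,f_2,f_3)=\sum_{s\in\bA}|I_s|\prod_{k=1}^3|\langle f_k,\varphi_{s,k}\rangle| .
\]
The first standard fact is the discretization of \cite[\S\S5--6]{MTT1}; see also \cite[\S4]{MTT2} and \cite[Lemma~2.1]{CDO}.

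\begin{lemma}[Discretization]\label{l:model}
There is $R=R(L)$ such that, for admissible $m$ and $f_1,f_2,f_3\in L^1\cap L^\infty$,
\[
 |\Lambda_m(f_1,f_2,f_3)|\lesssim\sup\Lambda_\bS(f_1,f_2,f_3),
\]
where the supremum runs over the grids, the rank one collections $\bS$ with parameter $R$, and their wave packets.
\end{lemma}

From now on we fix such a collection $\bS$ and its wave packets.

\subsection{Trees and sizes}
A \emph{$j$-tree} with top $s'\in\bS$ is a set $\bT\subset\bS$ each of whose elements $s$ satisfies $s=s'$ or $s<_js'$. We write $I_\bT=I_{s'}$. The top need not belong to $\bT$, so a subset of a tree is a tree with the same top. For $\bA\subset\bS$, let $\mu(\bA)$ be the least value of $\sum_\bT|I_\bT|$ over families of trees, of any types $j$, which cover $\bA$. The \emph{$k$-th size} of $f$ on $\bA$ is
\[
 \sz_k(f;\bA)=\sup_\bT\Big(\frac1{|I_\bT|}\sum_{s\in\bT}|I_s|\,|\langle f,\varphi_{s,k}\rangle|^2\Big)^{1/2},
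\]
where $\bT\subset\bA$ ranges over the $j$-trees with $j\neq k$. The size is a seminorm in $f$ and is monotone in $\bA$, while $\mu$ is monotone and subadditive.

Each $\{s\}$ is a tree of every type with top $s$, so
\begin{equation}\label{e:single}
 |\langle f,\varphi_{s,k}\rangle|\leq\sz_k(f;\bA),\qquad s\in\bA .
\end{equation}
On a $j$-tree $\bT\subset\bA$, bound the $j$-th factor of the model sum by \eqref{e:single} and the other two by the Cauchy--Schwarz inequality. Summing over a cover of $\bA$ gives the tree estimate
\begin{equation}\label{e:tree}
 \Lambda_\bA(f_1,f_2,f_3)\leq\mu(\bA)\prod_{k=1}^3\sz_k(f_k;\bA).
\end{equation}

The other two standard facts are the classical bounds for the size. The first is a consequence of the John--Nirenberg inequality; see \cite[Lemma~6.8]{MTT2} and, for general $f$, \cite[Chapter~6]{MS} or \cite[Proposition~3.11]{DF}. The second is the tree selection lemma; see \cite[Lemma~7.7]{MTT1} or \cite[Lemma~5.2]{DPT}.

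\begin{lemma}[Maximal bound]\label{l:max}
For $f\in L^1$, $\bA\subset\bS$ and $k=1,2,3$,
\[
 \sz_k(f;\bA)\lesssim\sup_{s\in\bA}\inf_{x\in I_s}\M f(x).
\]
\end{lemma}

\begin{lemma}[Tree selection]\label{l:select}
Let $f\in L^2$, $\bA\subset\bS$, $\sigma>0$ and $\sz_k(f;\bA)\leq2\sigma$. There is $\bB\subset\bA$ with $\mu(\bB)\lesssim\sigma^{-2}\|f\|_2^2$ and $\sz_k(f;\bA\setminus\bB)\leq\sigma$.
\end{lemma}

Given $t>0$ and $f\neq0$, start from $\bA=\bS$ and apply Lemma~\ref{l:select} repeatedly with $\sigma=2^it^{-1/2}\|f\|_2$, as $i$ decreases from a large integer to $0$. The $i$-th step removes a collection with $\mu\lesssim4^{-i}t$. Hence, for every $f\in L^2$ and $t>0$, there is $\bB\subset\bS$ with
\begin{equation}\label{e:L2}
 \mu(\bB)\lesssim t,\qquad\sz_k(f;\bS\setminus\bB)\leq t^{-1/2}\|f\|_2 .
\end{equation}

\section{Two lemmas}\label{s:lemmas}

The first lemma extends \eqref{e:L2} below $L^2$. It replaces the forest estimates of \cite{DP,Hu}.

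\begin{lemma}\label{l:trunc}
Let $1<p<2$, $\|f\|_p\leq1$, $t>0$ and $k\in\{1,2,3\}$. There is $\bB\subset\bS$ with $\mu(\bB)\lesssim t$ such that, for all $\bA\subset\bS\setminus\bB$,
\[
 \sz_k(f;\bA)\lesssim t^{-1/p'}\Big(1+\sup_{s\in\bA}\inf_{x\in I_s}\M(|f|^p)(x)\Big).
\]
\end{lemma}
\begin{proof}
Write $f=g+b$ with $g=f\ind_{\{|f|^p\leq t\}}$. Then
\[
 |g|^2\leq t^{2/p-1}|f|^p,\qquad|b|\leq t^{-1/p'}|f|^p .
\]
Let $\bB$ be given by \eqref{e:L2} for $g$. Then $\sz_k(g;\bA)\leq t^{-1/2}t^{1/p-1/2}=t^{-1/p'}$. Apply Lemma~\ref{l:max} to $b$ and add the two bounds.
\end{proof}

The second is a Hausdorff--Young inequality for the tri-tiles over one interval.

\begin{lemma}\label{l:hy}
Let $1<q\leq2$, $f\in L^q$, $I\in\mathcal D$ and $k\in\{1,2,3\}$. Then
\[
 \Big(\sum_{s\in\bS:\,I_s=I}|\langle f,\varphi_{s,k}\rangle|^{q'}\Big)^{1/q'}\lesssim|I|^{-1/q}\|f\chi_I^3\|_q .
\]
\end{lemma}
\begin{proof}
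For $I_s=I$ let $\psi_s=\chi_I^{-3}\varphi_{s,k}$, so that $|\psi_s|\leq|I|^{-1}\chi_I$ by \eqref{e:packet}. Since $\chi_I^{-3}$ is a polynomial, $\widehat{\psi_s}$ is still supported in $\omega_{s,k}$. These intervals are pairwise disjoint by (ii), so the $\psi_s$ are orthogonal. The map $g\mapsto(\langle g,\psi_s\rangle)_s$ therefore has norm $\lesssim|I|^{-1/2}$ from $L^2$ to $\ell^2$, and it has norm at most $|I|^{-1}$ from $L^1$ to $\ell^\infty$. Apply the Riesz--Thorin theorem and take $g=f\chi_I^3$.
\end{proof}

\section{Proof of Proposition~\ref{p:main}}\label{s:proof}

The class of admissible symbols is invariant under dilations. We may thus assume that $|F_3|=1$ and $\|h\|_{p_1}=1$. Put $\delta=|F_2|$ and
\[
 E=\{\M(h^{p_1})>C_0\}\cup\{\M\ind_{F_2}>C_0\delta\},\qquad F_3'=F_3\setminus E .
\]
The set $E$ is open, and the maximal theorem gives $|E|\leq\frac12$ for a suitable absolute constant $C_0$.

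By \eqref{e:mtt}, $\Lambda_m$ is continuous on $L^{p_1}\times L^{2p_1'}\times L^{2p_1'}$. Replacing $f_1$ by $f_1\ind_{\{1/n<|f_1|<n\}}$, we may therefore assume that $f_1\in L^1\cap L^\infty$. By Lemma~\ref{l:model}, it suffices to show that $\Lambda_\bS(f_1,f_2,f_3)\lesssim\delta^{1/p_2}$. We prove this separately for
\[
 \bS^{\rm out}=\{s\in\bS:I_s\not\subset E\},\qquad\bS^{\rm in}=\{s\in\bS:I_s\subset E\}.
\]

\subsection{Tri-tiles not contained in $E$}\label{ss:out}
For $s\in\bS^{\rm out}$ we have $\inf_{I_s}\M(|f_1|^{p_1})\leq C_0$ and $\inf_{I_s}\M f_2\leq C_0\delta$. For each $n\in\Z$, take $t=2^n$ and apply Lemma~\ref{l:trunc} to $f_1$, and \eqref{e:L2} to $f_2$ and $f_3$, with $k=1,2,3$ respectively. Let $\bB_n$ be the union of the three resulting collections, and let $\bA_n=\bS^{\rm out}\setminus\bB_n$. Then $\mu(\bB_n)\lesssim2^n$. Using also Lemma~\ref{l:max} for $f_2$, we have
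\begin{gather*}
 \sz_1(f_1;\bA_n)\lesssim2^{-n/p_1'},\qquad\sz_2(f_2;\bA_n)\lesssim\min\{\delta,2^{-n/2}\delta^{1/2}\},\\
 \sz_3(f_3;\bA_n)\leq2^{-n/2}.
\end{gather*}

Let $s\in\bS^{\rm out}$ satisfy $\langle f_3,\varphi_{s,3}\rangle\neq0$. By \eqref{e:single}, $s\in\bB_n$ for all large $n$. On the other hand, $s\in\bB_n$ implies $|I_s|\leq\mu(\bB_n)\lesssim2^n$, which fails for very negative $n$. Hence $s\in\bA_n\cap\bB_{n+1}$ for some $n$. Applying \eqref{e:tree} to each of these collections, and using \eqref{e:crit}, we find
\begin{equation}\label{e:sum}
\begin{split}
 \Lambda_{\bS^{\rm out}}(f_1,f_2,f_3)&\lesssim\sum_{n\in\Z}2^n\,2^{-n/p_1'}\min\{\delta,2^{-n/2}\delta^{1/2}\}\,2^{-n/2}\\
 &=\delta\sum_{2^n\leq1/\delta}2^{n/p_2'}+\delta^{1/2}\sum_{2^n>1/\delta}2^{-n/p_1'}\lesssim\delta^{1/p_2}.
\end{split}
\end{equation}

\subsection{Tri-tiles contained in $E$}\label{ss:in}
Let $J=(a,b)$ be a connected component of $E$, and let $I\subset J$ be dyadic. Let $y\in\{a,b\}$ be an endpoint nearest to $c(I)$, and put $\rho_I=\chi_I(y)$. Then $y\notin E$, and $\chi_I\leq\rho_I$ outside $E$. The elementary inequality $\chi_I(x)\leq2\rho_I^{-1}(1+(x-y)^2/|I|^2)^{-1}$ gives
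\[
 \frac1{|I|}\int w\chi_I\lesssim\rho_I^{-1}\M w(y),\qquad w\geq0 .
\]
Apply this to $w=h^{p_1}$ and $w=\ind_{F_2}$, and recall that $f_3$ is bounded by $1$ and vanishes on $E$. We obtain
\[
 \frac{\|f_1\chi_I^3\|_{p_1}^{p_1}}{|I|}\lesssim\rho_I^{-1},\qquad\frac{\|f_2\chi_I^3\|_{p_2}^{p_2}}{|I|}\lesssim\rho_I^{-1}\delta,\qquad\frac{\|f_3\chi_I^3\|_2^2}{|I|}\lesssim\rho_I^5 .
\]
H\"older's inequality with the exponents \eqref{e:crit} and Lemma~\ref{l:hy} now give
\[
 \sum_{s\in\bS:\,I_s=I}\prod_{k=1}^3|\langle f_k,\varphi_{s,k}\rangle|\lesssim\rho_I^{-3/2}\delta^{1/p_2}\rho_I^{5/2}\leq\delta^{1/p_2}\big(\chi_I(a)+\chi_I(b)\big).
\]
The sum of $\chi_I(a)+\chi_I(b)$ over the dyadic intervals $I$ of any one length is $O(1)$. Summing over the possible lengths $2^n\leq|J|$, and then over the components $J$,
\[
 \Lambda_{\bS^{\rm in}}(f_1,f_2,f_3)\lesssim\delta^{1/p_2}\sum_J\sum_{2^n\leq|J|}2^n\leq2\delta^{1/p_2}|E|\leq\delta^{1/p_2}.
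\]
Together with \eqref{e:sum}, this proves Proposition~\ref{p:main}, and with it Theorem~\ref{t:main}. \qed

\section{Remarks}

\subsection{Indicator functions}
Theorem~\ref{t:main} uses Proposition~\ref{p:main} only for $h=\ind_{F_1}$, and in that case even the truncation can be skipped. With $t=2^n$, Lemma~\ref{l:max} and \eqref{e:L2} bound the size of $f_1$ by a multiple of
\[
 \min\{|F_1|,t^{-1/2}|F_1|^{1/2}\}\leq t^{-1/p_1'}|F_1|^{1/p_1}.
\]
Section~\ref{ss:out} then amounts to the size--energy inequality \cite[Proposition~6.5]{MTT2} with exponents $(\frac2{p_1}-1,\frac2{p_2}-1,0)$. The usual proof of \eqref{e:mtt} keeps the third exponent positive, in order to sum the tri-tiles inside $E$ through the decay of $\sz_3$, and so it stops short of the critical line. The direct argument of Section~\ref{ss:in}, which plays the role of \cite[Proposition~6.1]{DPT}, makes this unnecessary.

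\subsection{The forest estimate}
In the setting of Section~\ref{s:proof}, let $\varnothing\neq\bA\subset\bS^{\rm out}$ and choose $n_1$ with $2^{n_1}\simeq\mu(\bA)$. Let $\bB_n$ be given by Lemma~\ref{l:trunc} for $f_1$ and $t=2^n$. Applying \eqref{e:tree} to $\bA\setminus\bB_{n_1}$ and to $(\bA\cap\bB_{n+1})\setminus\bB_n$ for $n<n_1$ gives
\[
 \Lambda_\bA(f_1,f_2,f_3)\lesssim\mu(\bA)^{1/p_1}\,\sz_2(f_2;\bA)\,\sz_3(f_3;\bA).
\]
In the present conventions, this is the level estimate whose proof occupies Sections~4 and~5 of \cite{DP}. Lemma~\ref{l:trunc} may also be read as a weak type version, at the exponent $p'$, of the localized embeddings of \cite{DO} for exponents above $p'$.

\subsection{Dependence on the exponents}
In Sections~\ref{s:model}--\ref{s:proof}, the only constants which depend on the critical pair come from the two geometric series in \eqref{e:sum}. Proposition~\ref{p:main} therefore holds with constant $O(p_1'+p_2')$. Taking $\eta=\frac12\min\{1/p_1',1/p_2'\}$ in Section~\ref{ss:crit} gives the bound $O((p_1'+p_2')^{5/2})$ for the norms on the critical line. We do not claim that this rate is sharp.

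\end{document}
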